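\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\OF}{\mathfrak o}\newcommand{\p}{\mathfrak p}\newcommand{\bs}{\backslash}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cW}{\mathcal W}\newcommand{\cL}{\mathcal L}\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

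\begin{document}
\begin{center}
{\bf\Large Whittaker integrals of paramodular newvectors\\[1mm] and large values of newforms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the local Whittaker integral of the paramodular newvector at every conductor, for $\GSp_4$ and more generally for $\SO_{2n+1}$. We deduce that a generic $L^2$-normalized paramodular newform on $\GSp_4(\A)$ of arbitrary level $N$, tempered at infinity, has size $N^{1/2}$ on fixed compact sets, up to an adjoint $L$-value. Non-generic forms are $O(N^{-A})$ on these sets. We also give families of newforms whose global sup-norm is $\gg N^{7/12-\eps}$.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
A Whittaker coefficient is an average of a cusp form over a compact set, so it bounds the sup-norm from below. This observation produces large values of newforms on $\GL_2$ \cite{Te,Sa,As} and of Maass forms on $\GL_n$ \cite{BT}. Pitale, Saha and Schmidt \cite[Theorem 1.1]{PSS} applied it to a generic paramodular newform $\phi$ of level $N$ on $\GSp_4(\A)$. They showed that
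\begin{equation}\label{e:pss}
 \sup_{g\in U(\Q)\bs U(\A)}\frac{|\phi(g)|}{\langle\phi,\phi\rangle^{1/2}}\gg N^{1/2-\eps},
\end{equation}
where $U$ is the maximal unipotent subgroup, provided that $\phi$ is a lowest weight vector in a discrete series at infinity and every ramified local component is simple supercuspidal. Their argument also allows components of conductor exponent $1$. They suggested that large values should occur in every family of paramodular newforms of growing conductor.

In this paper we remove all conditions at the finite places, prove the matching upper bound, and show that the phenomenon on compact sets occurs only for generic forms.

\subsection{Local results}
The restriction in \eqref{e:pss} comes from the local Whittaker integral
\[
 J_0(v)=\langle v,v\rangle^{-1}\int_U^{\rm st}\langle\pi(u)v,v\rangle\,\psi_U^{-1}(u)\,du
\]
of the newvector $v$. For ramified $\pi$ it was evaluated in conductor exponent $1$ by Chen and Ichino \cite{CI}, and for simple supercuspidals in \cite[Sect.~3.6]{PSS}. We find a single formula for all conductors. Since $\PGSp_4\simeq\SO_5$, it is natural to work on $\SO_{2n+1}$ with the groups of Gross \cite{Gr}.

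\begin{theorem}[Theorem \ref{t:J0}]
Let $\pi$ be a generic, unitary, almost tempered representation of $\SO_{2n+1}(F)$, $n\ge2$, where $F$ is a $p$-adic field with residue field of order $q$. Suppose that $\pi$ has conductor exponent $a>0$, and write $L(s,\pi)=\prod_k(1-\alpha_kq^{-s})^{-1}$. If $v$ is a newvector, then
\[
 J_0(v)=q^{an(n-1)/2}\,\zeta_F(n)\prod_{i=1}^{n-1}\zeta_F(2i)\prod_{k\le l}(1-q^{-1}\alpha_k\alpha_l).
\]
\end{theorem}

Every local component of a globally generic cuspidal representation is almost tempered (Sect.~\ref{s:at}). For $n=2$ we recover the values $q\zeta_F(2)^2L(1,\pi,\Ad)^{-1}$ of \cite{CI} and $q^5\zeta_F(2)^2$ of \cite{PSS}.

The proof uses no model of $\pi$. The matrix coefficient of $v$ restricts to a spherical function on $\SO_{2n}$. We express its Satake transform through the Whittaker function of $v$, which Cheng \cite{Ch1} determined on the torus. The Plancherel formula then turns $1/J_0(v)$ into the Hilbert series of a classical ring of invariants. Restriction to $\SO_{2n}$ also underlies Cheng's proof of the uniqueness of newvectors \cite{Ch2}.

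\subsection{Petersson norms}
Lapid and Mao \cite{LM} conjectured a formula for the ratio of the Whittaker and $L^2$-normalizations of a cusp form. Furusawa and Morimoto \cite{FM} proved it for tempered representations of $\GSp_4$. Lapid, Mao and Morimoto \cite{LMM} recently proved it for $\Sp_{2n}$, assuming temperedness only at infinity. With the theorem above, these results give the Petersson norm of a generic newform of any level (Theorem \ref{t:norm}), extending the squarefree case of \cite{CI}. The relevant $L$-value is
\begin{equation}\label{e:L}
 \cL(\pi)=L^{S}(1,\pi,\Ad)\prod_{p\mid N}\prod_{k\le l}(1-p^{-1}\alpha_{k,p}\alpha_{l,p})^{-1},\qquad S=\{\infty\}\cup\{p\mid N\}.
\end{equation}

\subsection{Large values of paramodular newforms}
Fix an irreducible unitary representation $\pi_\infty$ of $\PGSp_4(\R)$, a non-zero $K_\infty$-finite vector $\phi_\infty$ in it, and a compact set $\Omega\subset\PGSp_4(\R)$ with non-empty interior. Implied constants may depend on these data.

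\begin{theorem}[Theorem \ref{t:main}]\label{t:intro}
Let $\pi$ be a cuspidal automorphic representation of $\PGSp_4(\A)$. Let $\phi\in\pi$ be a paramodular newform of arbitrary level $N$ with archimedean component $\phi_\infty$.
\begin{enumerate}
\item If $\pi$ is globally generic and $\pi_\infty$ is tempered, then
\[
 \sup_{g\in\Omega}\frac{|\phi(g)|}{\langle\phi,\phi\rangle^{1/2}}\asymp\Big(\frac N{\cL(\pi)}\Big)^{1/2}\gg_\eps N^{1/2-\eps}.
\]
If $J_0(\phi_\infty)\ne0$, as in \cite{PSS}, the same holds with $U(\Q)\bs U(\A)$ in place of $\Omega$.
\item If $\pi$ is not globally generic, both suprema are $O_A(N^{-A})$ for every $A>0$.
\end{enumerate}
\end{theorem}

The exponent $1/2$ in (1) is optimal. Indeed, twisting does not change the adjoint $L$-function, so $\cL=N^{o(1)}$ along the twists of a fixed $\pi$ by even quadratic characters. Part (2) applies to holomorphic paramodular forms. So on fixed compact sets the suggestion of \cite{PSS} holds for generic families that are tempered at infinity, and fails for non-generic ones.

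On the whole automorphic quotient the exponent can be larger.

\begin{theorem}[Theorem \ref{t:712}]
Fix a prime $p\equiv1\pmod4$. There is a sequence of generic paramodular newforms of level $N=p^{6j}$, $j\ge1$, with fixed archimedean component, such that
\[
 \|\phi\|_\infty\gg_{p,\eps}N^{7/12-\eps}\langle\phi,\phi\rangle^{1/2}.
\]
\end{theorem}

The extra factor $N^{1/12}$ is the $p$-adic Airy peak found by Assing \cite{As} on $\GL_2$, which we transport to $\GSp_4$.

Three limitations remain. First, temperedness of $\pi_\infty$ is needed to invoke the Lapid--Mao formula; without it, part (1) of Theorem \ref{t:intro} is conditional on that formula. Second, for tempered newforms on $\SO_{2n+1}$ with $n\ge3$ we obtain the exponent $n(n-1)/4$, but only assuming the Lapid--Mao conjecture. Third, we do not determine the global sup-norm. In particular, we do not decide whether every holomorphic newform takes large values outside fixed compact sets.

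\subsection{Structure of the paper}
Sect.~\ref{s:new} collects the facts we need about newvectors. The local calculations occupy Sect.~\ref{s:local}, and Sect.~\ref{s:global} contains the global results.

\section{Paramodular newvectors}\label{s:new}
\subsection{Local notation}
Let $F$ be a finite extension of $\Q_p$, with $\OF,\p,\varpi,q$ as usual, and put $\zeta_F(s)=(1-q^{-s})^{-1}$. Let $\psi$ be an additive character that is trivial on $\OF$ but not on $\p^{-1}$. Fix $n\ge2$ and put $d=n(n-1)/2$.

Let $G=\SO_{2n+1}(F)$ be the group of the form $x_0^2+\sum_{i=1}^nx_ix_{-i}$ in the basis $e_1,\dots,e_n,e_0,e_{-n},\dots,e_{-1}$. Its roots are $\pm\epsilon_i\pm\epsilon_j$ and $\pm\epsilon_i$, with Chevalley root subgroups $x_\alpha$. Let $U$ be the upper unipotent subgroup, and $\psi_U$ the character that equals $\psi$ on each simple root subgroup. Unipotent groups carry the measure that gives their integral points volume $1$.

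Let $H=\SO_{2n}(F)$ be the stabilizer of $e_0$. We embed $\GL_n(F)$ in $H$ as the Levi subgroup acting on $e_1,\dots,e_n$, and $\GL_r$ in the upper left corner of $\GL_n$. For $\lambda\in\Z^n$ put $\varpi^\lambda=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_n})$ and $|\lambda|=\sum\lambda_i$. Let $P_r$ be the stabilizer of $\langle e_1,\dots,e_r\rangle$, with unipotent radical $R_r$ and Levi subgroup $\GL_r\times\SO_{2(n-r)+1}$. Let $t_r$ be the scalar $\varpi$ in $\GL_r$. If $\delta$ is the modulus character of the Borel subgroup, then $\delta(t_r)=q^{-r(2n-r)}$. Finally, let $Y=R_n\cap H\simeq F^d$ be the group with roots $\epsilon_i+\epsilon_j$.

For $a\ge0$ consider the lattice
\[
 \Lambda_a=\bigoplus_{i=1}^n\OF e_i\oplus\p^ae_0\oplus\bigoplus_{i=1}^n\p^ae_{-i}.
\]
Its stabilizer $H_a$ in $H$ is hyperspecial, with $H_a\cap\GL_n(F)=\GL_n(\OF)$ and $H_a\cap Y=Y(\p^{-a})$. The paramodular group $K_a$ is generated by $H_a$ and the groups $x_{\epsilon_i}(\OF)$, $x_{-\epsilon_i}(\p^a)$. It contains $U(\OF)$ and has index at most $2$ in the stabilizer of $\Lambda_a$ in $G$ \cite[Sect.~3]{Ch2}. For $n=2$ it is the image of the group $\mathrm K(\p^a)$ of \cite{RS} under $\PGSp_4\simeq\SO_5$.

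\subsection{The Whittaker function of a newvector}
Let $\pi$ be an irreducible generic representation of $G$. Let $a$ be the conductor exponent of its $L$-parameter, and write
\[
 L(s,\pi)=\prod_{k=1}^{\ell}(1-\alpha_kq^{-s})^{-1},\qquad\alpha_k\ne0.
\]
Then $\ell=2n$ if $a=0$, and $\ell<2n$ otherwise. A \emph{newvector} is a $K_a$-fixed vector whose Whittaker function $W$ satisfies $W(1)\ne0$. For $n=2$ newvectors exist and are unique up to scalars \cite[Theorem 7.5.4]{RS}. In general $\dim\pi^{K_a}\le1$, and for tempered $\pi$ every non-zero element of $\pi^{K_a}$ is a newvector \cite[Theorem A]{Ch2}.

Since $U(\OF)\subset K_a$, we have $W(\varpi^\lambda)=0$ unless $\lambda_1\ge\dots\ge\lambda_n\ge0$. Let $\tau$ be an unramified representation of $\GL_n(F)$. By \cite[Theorem 1.2]{Ch1}, the Rankin--Selberg integral of $W$ against the $H_a$-fixed section induced from $\tau$ equals $W(1)L(s,\pi\times\tau)/L(2s,\tau,\wedge^2)$. By the Iwasawa decomposition of $H$ and Shintani's formula \cite{Sh}, this says that
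\begin{equation}\label{e:gen}
 \sum_\lambda\delta^{-1/2}(\varpi^\lambda)W(\varpi^\lambda)s_\lambda(x_1,\dots,x_n)
 =W(1)\,\frac{\prod_{i<j}(1-x_ix_j)}{\prod_{i,k}(1-\alpha_kx_i)},
\end{equation}
where the $s_\lambda$ are the irreducible characters of $\GL_n(\C)$.

\subsection{Almost tempered representations}\label{s:at}
We call an irreducible unitary $\pi$ \emph{almost tempered} if it is the Langlands quotient of $\tau_1|\det|^{s_1}\times\dots\times\tau_j|\det|^{s_j}\rtimes\pi_0$, with $\tau_i,\pi_0$ tempered and $0<s_i\le\theta$ for some $0\le\theta<1/2$. We allow $j=0$. The local components of globally generic cuspidal representations have this property, with $\theta$ depending only on $n$; see \cite[Sect.~10]{CKPSS} and \cite{MS}.

For such $\pi$ we have $|\alpha_k|\le q^\theta$. The multiset $\{\alpha_k\}$ is stable under complex conjugation, because $\pi$ is unitary and self-dual. The geometric lemma and Casselman's criterion for temperedness give
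\begin{equation}\label{e:exp}
 |\beta|\le\delta^{1/2}(t_r)\,q^{r\theta}\quad\text{for every eigenvalue $\beta$ of $t_r$ on the Jacquet module $\pi_{R_r}$.}
\end{equation}

\section{Matrix coefficients and local integrals}\label{s:local}
Until the end of Sect.~\ref{s:J0}, $\pi$ is generic and almost tempered. Put
\[
 J_0(v_1,v_2)=\int_U^{\rm st}\langle uv_1,v_2\rangle\psi_U^{-1}(u)\,du,
\]
the common value of the integrals over all sufficiently large compact open subgroups. By \cite[Proposition 2.3]{LM}, this is a non-zero form, $(U,\psi_U)$-equivariant in each variable. The same proposition shows that $u\mapsto\langle uv_1,v_2\rangle$ becomes compactly supported once $v_1$ and $v_2$ are averaged against $\psi_U^{-1}$ over suitable compact open subgroups of $U$.

\subsection{Restriction to the even orthogonal group}
\begin{lemma}\label{l:schwartz}
The smooth matrix coefficients of $\pi$ restrict to Harish-Chandra Schwartz functions on $H$.
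\end{lemma}
\begin{proof}
Let $e$ be the projection onto the vectors fixed by a principal congruence subgroup of $K_0$. If $\varpi^\lambda=\prod t_r^{b_r}$ with $b_r\ge0$, then $e\pi(\varpi^\lambda)e=\prod(e\pi(t_r)e)^{b_r}$. The non-zero eigenvalues of $e\pi(t_r)e$ are eigenvalues of $t_r$ on $\pi_{R_r}$ \cite[Sect.~4.1]{Ca}. Choose $\theta<\theta'<1/2$. By \eqref{e:exp},
\[
 \|e\pi(\varpi^\lambda)e\|\ll\delta^{1/2}(\varpi^\lambda)q^{\theta'|\lambda|}.
\]
Now let $\lambda$ be dominant for $H$, and obtain $\lambda^+$ by replacing $\lambda_n$ with its absolute value. Then $\varpi^\lambda$ is $K_0$-conjugate to $\varpi^{\lambda^+}$, and $\delta^{1/2}(\varpi^{\lambda^+})=\delta_H^{1/2}(\varpi^\lambda)q^{-|\lambda^+|/2}$. So a matrix coefficient is $O(\delta_H^{1/2}(\varpi^\lambda)q^{-(1/2-\theta')|\lambda^+|})$ on $H_0\varpi^\lambda H_0$. This suffices, since $\delta_H^{1/2}(\varpi^\lambda)\ll\Xi_H(\varpi^\lambda)$.
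\end{proof}

By \cite[Proposition II.4.5]{Wa}, the integral
\[
 B(v_1,v_2)=\int_Y\langle yv_1,v_2\rangle\,dy
\]
therefore converges absolutely. The form $B$ is positive semi-definite, since an integrable positive definite function on $F^d$ has non-negative integral.

\subsection{Fourier inversion}
The following argument adapts the familiar analysis of the mirabolic subgroup of $\GL_n$; compare \cite{Be} and \cite[Sect.~4]{LM}. Put $\kappa=\prod_{r=1}^n(1-q^{-r})$.

\begin{proposition}\label{p:inv}
The form $J_0$ is positive semi-definite. If $v_1,v_2$ are fixed by $\GL_n(\OF)$, then
\[
 B(v_1,v_2)=\kappa\sum_{\lambda\in\Z^n}\delta^{-1}(\varpi^\lambda)q^{-|\lambda|}J_0(\varpi^\lambda v_1,\varpi^\lambda v_2),
\]
and the sum converges absolutely.
\end{proposition}
\begin{proof}
Put $\epsilon_{n+1}=0$. For a column vector $z\in F^r$ let $E_r(z)=\prod_{i\le r}x_{\epsilon_i-\epsilon_{r+1}}(z_i)$. Define $N_{n+1}=Y$ and $N_r=E_r(F^r)N_{r+1}$, so that $N_1=U$. The group $\GL_r$ normalizes $N_r$ and $N_{r+1}$, fixes $\psi_U|_{N_{r+1}}$, and acts on $N_r/N_{r+1}\simeq F^r$ by the standard representation.

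We construct positive semi-definite Hermitian forms $B_{n+1}=B,B_n,\dots,B_1$ such that
\begin{itemize}
\item[(a)] $B_r(uv_1,v_2)=\psi_U(u)B_r(v_1,v_2)$ for $u\in N_r$;
\item[(b)] $B_r$ is $U$-invariant, and $B_r(gv_1,gv_2)=|\det g|^{2n-r}B_r(v_1,v_2)$ for $g\in\GL_{r-1}(F)$.
\end{itemize}
Both properties are clear for $B$. Suppose that $B_{r+1}$ is given. Through $E_r$, the group $F^r$ acts by isometries on $\pi$ modulo the radical of $B_{r+1}$. By Bochner's theorem,
\[
 B_{r+1}(E_r(z)v_1,v_2)=\int\psi(\xi z)\,d\mu_{v_1,v_2}(\xi)
\]
for a finite measure on row vectors $\xi$, and $\mu_{v,v}\ge0$. For $g\in\GL_r(F)$ and a Borel set $X$, property (b) gives
\begin{equation}\label{e:mu}
 \mu_{gv_1,gv_2}(X)=|\det g|^{2n-r-1}\mu_{v_1,v_2}(Xg).
\end{equation}

We claim that there is no atom at $0$. The form $A(v_1,v_2)=\mu_{v_1,v_2}(\{0\})$ is positive semi-definite. It factors through $\pi_{R_r}$, because $R_r\subset N_r$ and $\psi_U$ is trivial on $R_r\cap N_{r+1}$. By \eqref{e:mu}, $t_r$ multiplies $A$ by $\delta(t_r)q^r$. Suppose that $A\ne0$. As $t_r$ acts locally finitely on $\pi_{R_r}$, it has an eigenvector in the quotient by the radical of $A$. The eigenvalue has absolute value $\delta^{1/2}(t_r)q^{r/2}$, which contradicts \eqref{e:exp}.

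By \eqref{e:mu}, the measure $\mu_{v_1,v_2}$ is invariant under a compact open subgroup of $\GL_r(F)$. The orbits of this subgroup on non-zero vectors are open. So the measure has a density $\rho_{v_1,v_2}$ that is locally constant away from $0$. Put $\xi_0=(0,\dots,0,1)$ and $B_r(v_1,v_2)=\rho_{v_1,v_2}(\xi_0)$. This form is positive semi-definite and satisfies (a). By \eqref{e:mu},
\[
 B_r(gv_1,gv_2)=|\det g|^{2n-r}\rho_{v_1,v_2}(\xi_0g),\qquad g\in\GL_r(F).
\]
This gives (b), since $\GL_{r-1}$ and $U\cap\GL_r$ fix $\xi_0$.

If $v_1,v_2$ are fixed by $\GL_r(\OF)$, then $\rho_{v_1,v_2}$ is constant on each shell $\varpi^b\xi_0\GL_r(\OF)$. The shell has volume $(1-q^{-r})q^{-rb}$. Hence
\[
 B_{r+1}(v_1,v_2)=\int\rho_{v_1,v_2}(\xi)\,d\xi=(1-q^{-r})\sum_{b\in\Z}\delta^{-1}(t_r^b)q^{-rb}B_r(t_r^bv_1,t_r^bv_2).
\]
The vectors $t_r^bv_i$ are fixed by $\GL_{r-1}(\OF)$, so we can iterate. This gives the stated formula with $B_1$ in place of $J_0$. Absolute convergence follows from positivity and Cauchy--Schwarz.

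It remains to show that $B_1=J_0$. Neither form changes when $v_1,v_2$ are averaged against $\psi_U^{-1}$ over compact open subgroups of $U$. So we may assume that $u\mapsto\langle uv_1,v_2\rangle$ has compact support. This property persists when $v_1$ is translated by $U$. For such pairs, descending induction and ordinary Fourier inversion give $B_r(v_1,v_2)=\int_{N_r}\langle uv_1,v_2\rangle\psi_U^{-1}(u)\,du$. Now take $r=1$.
\end{proof}

\subsection{Evaluation on the newvector}\label{s:J0}
We recall Macdonald's Plancherel formula \cite{Ma}. Let $f$ be a spherical Schwartz function on a split group, with Satake transform $\hat f$, and give the hyperspecial subgroup volume $1$. Then
\begin{equation}\label{e:mac}
 f(1)=\prod_i(1-q^{-d_i})\int\frac{\hat f(t)}{\det(1-q^{-1}\Ad\,t)}\,dt.
\end{equation}
Here $dt$ is the Haar probability measure on the compact form of the dual group, and the $d_i$ are the degrees of the Weyl group. They are $1,\dots,n$ for $\GL_n$, and $2,4,\dots,2n-2,n$ for $H$.

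\begin{theorem}\label{t:J0}
Let $v$ be a newvector in $\pi$. Then
\[
 J_0(v)=q^{ad}\prod_{i=1}^n\zeta_F(2i)\prod_{1\le k\le l\le\ell}(1-q^{-1}\alpha_k\alpha_l)\times
 \begin{cases}1&\text{if }a=0,\\1+q^{-n}&\text{if }a>0.\end{cases}
\]
\end{theorem}
\begin{proof}
Normalize $\langle v,v\rangle=1$. By uniqueness of Whittaker models and positivity, $J_0(v_1,v_2)=\cW(v_1)\overline{\cW(v_2)}$ for a Whittaker functional $\cW$. For a $\GL_n(\OF)$-fixed vector $v'$, the value $\cW(\varpi^\lambda v')$ vanishes unless $\lambda_1\ge\dots\ge\lambda_n$. Define a class function on the compact group $\mathrm U(n)$ by
\[
 \widehat{v'}(t)=\sum_\lambda\delta^{-1/2}(\varpi^\lambda)q^{-|\lambda|/2}\cW(\varpi^\lambda v')s_\lambda(t).
\]
By Schur orthogonality, Proposition \ref{p:inv} becomes
\begin{equation}\label{e:pars}
 B(v_1,v_2)=\kappa\int_{\mathrm U(n)}\widehat{v_1}(t)\overline{\widehat{v_2}(t)}\,dt.
\end{equation}
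Write $z_1,\dots,z_n$ for the eigenvalues of $t$. By \eqref{e:gen},
\begin{equation}\label{e:vhat}
 \hat v(t)=\cW(v)\,\frac{\prod_{i<j}(1-q^{-1}z_iz_j)}{\prod_{i,k}(1-q^{-1/2}\alpha_kz_i)},
\end{equation}
and the series converges absolutely because $|\alpha_k|<q^{1/2}$.

For $h$ in the spherical Hecke algebra of $\GL_n(F)$, put $h\cdot v=\int h(g)|\det g|^{-(n-1)/2}gv\,dg$. By Shintani's formula, $\widehat{v'}(t)$ is the integral of $|\det g|^{-(n-1)/2}\cW(gv')$ over $(U\cap\GL_n)\bs\GL_n$ against the spherical $\psi^{-1}$-Whittaker function with parameter $t$. Therefore
\[
 \widehat{h\cdot v}(t)=\hat h(t^{-1})\,\hat v(t).
\]

Let $f$ be the restriction of $g\mapsto\langle gv,v\rangle$ to $H$. It is bi-$H_a$-invariant, and it is Schwartz by Lemma \ref{l:schwartz}. Since $Y\cap H_a$ has volume $q^{ad}$, its normalized constant term along $Y$ is
\[
 f^Y(g)=q^{-ad}|\det g|^{-(n-1)/2}B(gv,v),\qquad g\in\GL_n(F).
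\]
This is a spherical Schwartz function with the same Satake transform $\hat f$. We compute $\int h(g)f^Y(g)\,dg=q^{-ad}B(h\cdot v,v)$ in two ways, by \eqref{e:mac} for $\GL_n$ and by \eqref{e:pars}:
\[
 \kappa\int_{\mathrm U(n)}\frac{\hat h(t^{-1})\hat f(t)}{\prod_{i,j}(1-q^{-1}z_i/z_j)}\,dt
 =q^{-ad}\kappa\int_{\mathrm U(n)}\hat h(t^{-1})|\hat v(t)|^2\,dt.
\]
As $h$ is arbitrary, $\hat f(t)=q^{-ad}|\hat v(t)|^2\prod_{i,j}(1-q^{-1}z_i/z_j)$.

Now regard $t$ as an element of $\SO(2n)$ with eigenvalues $z_i^{\pm1}$. Its eigenvalues in the adjoint representation are the $z_i/z_j$ for all $i,j$, and the $(z_iz_j)^{\pm1}$ for $i<j$. Insert \eqref{e:vhat} and use that $\{\alpha_k\}$ is stable under conjugation. We obtain
\[
 \hat f(t)=q^{-ad}J_0(v)\,\frac{\det(1-q^{-1}\Ad\,t)}{\prod_k\det(1-q^{-1/2}\alpha_kt\mid\C^{2n})}.
\]
The numerator cancels the denominator in \eqref{e:mac} for $H$. Since $f(1)=1$, this gives
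\[
 q^{ad}\zeta_F(n)\prod_{i=1}^{n-1}\zeta_F(2i)=J_0(v)\int_{\SO(2n)}\prod_{k=1}^\ell\det(1-y_kt)^{-1}\,dt,\qquad y_k=q^{-1/2}\alpha_k.
\]
The integral is the multigraded Hilbert series of the ring of $\SO(2n)$-invariants of $\ell$ vectors in $\C^{2n}$. We apply the fundamental theorems of invariant theory \cite[Ch.~II]{We}. If $\ell<2n$, the ring is freely generated by the inner products, and the integral is $\prod_{k\le l}(1-y_ky_l)^{-1}$. If $\ell=2n$, the ring is a free module over that subring with basis $1,\det$. The integral then has the extra factor $1+\prod y_k=1+q^{-n}$. The theorem follows from $\zeta_F(n)=(1+q^{-n})\zeta_F(2n)$.
\end{proof}

\subsection{A larger value of the Whittaker function}\label{s:peak}
In this subsection $n=2$ and $F=\Q_p$ with $p\equiv1\pmod4$. Identify the factor $\SO_3$ of the Levi subgroup of $P_1$ with $\PGL_2$. Let $\chi$ be a unitary character of $F^\times$ whose conductor exponent $m$ is a positive multiple of $3$. Let $\nu$ be an unramified unitary character with $\nu^2\ne1$. Put
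\begin{equation}\label{e:pi}
 \tau=\chi\times\chi^{-1},\qquad\pi=\mathrm{Ind}_{P_1}^G(\nu\otimes\tau).
\end{equation}
Then $\pi$ is irreducible and tempered, $a=2m$, and $L(s,\pi)=L(s,\nu)L(s,\nu^{-1})$. Let $W$ and $W_\tau$ be the Whittaker newvectors of $\pi$ and $\tau$, normalized to equal $1$ at the identity.

The first lemma is an instance of the phenomenon studied in \cite{As}. We include a proof because we need the location of the peak.

\begin{lemma}\label{l:airy}
There is $y\in\OF^\times$ such that $g_y=\mat y0{p^m}1$ satisfies $|W_\tau(g_y)|=p^{m/6}$.
\end{lemma}
\begin{proof}
In the induced model, the newvector sends a matrix $g$ with bottom row $(u,w)$ to $\chi(\det g/uw)|\det g|^{1/2}|w|^{-1}$ if $u/w\in p^m\OF^\times$, and to $0$ otherwise. Its Jacquet integral at the identity is a Gauss sum of absolute value $p^{-m/2}$.

At $g_y$ the relevant bottom row is $(y+p^mz,z)$, with $z$ the variable of integration. The region $|z|<p^m$ lies outside the support. The region $|z|>p^m$ contributes $0$, because there the section is invariant under $z\mapsto z+\p^{-1}$. After rescaling $z$ we get
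\[
 |W_\tau(g_y)|=p^{m/2}\Big|\int_{z,\,y+z\in\OF^\times}\chi^{-1}(z(y+z))\,\psi(-p^{-m}z)\,dz\Big|.
\]
Write $\chi(1+x)=\psi(p^{-m}b\log(1+x))$ for $x\in\p$, with $b$ a unit. On each residue class mod $\p$ the integrand is a constant of modulus $1$ times $\psi(-p^{-m}h(z))$, where $h'(z)=1+b/z+b/(y+z)$. Choose $y=2b\sqrt{-1}$ and $z_0=-b(1+\sqrt{-1})$. Then $z_0$ and $y+z_0$ are units, and
\[
 h'(z)=\frac{(z-z_0)^2}{z(y+z)}.
\]
By Taylor expansion, the integrand is constant on $z_0+\p^{m/3}$. Suppose that $z-z_0$ has valuation $j<m/3$. Then $h'(z)$ has valuation $2j$, and $h''(z)\in\p^j$. So $h(z+x)\equiv h(z)+h'(z)x\pmod{\p^m}$ for $x\in\p^{m-2j-1}$, and the integral over this coset vanishes. The whole integral therefore has absolute value $p^{-m/3}$.
\end{proof}

Let $K^+=\{k\in G:(k-1)\Lambda_a\subset p\Lambda_a\}$. This is a normal subgroup of $K_a$ of index at most $p^{25}$, and it has an Iwahori factorization with respect to $P_1$.

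\begin{lemma}\label{l:dim}
We have $\dim\pi^{K^+}\le D:=4p^{26}$.
\end{lemma}
\begin{proof}
Use the basis $f_1=e_1$, $f_2=e_2$, $f_0=p^ae_0$, $f_{-i}=p^ae_{-i}$ of $\Lambda_a$. In it the form is proportional to $p^ax_0^2+x_1x_{-1}+x_2x_{-2}$. We identify $P_1\bs G$ with the set of isotropic lines. Its $K_a$-orbits are represented by the vectors
\[
 u_j=f_0+p^jf_1-p^{a-j}f_{-1},\qquad0\le j\le m;
\]
compare \cite[Proposition 5.1.2]{RS}. The vector $w_j=f_1+p^{a-2j}f_{-1}$ is orthogonal to $u_j$ and has norm $p^{a-2j}$. The special orthogonal group of $\langle f_2,w_j,f_{-2}\rangle$ is the factor $\SO_3$ of a Levi subgroup of the stabilizer of $Fu_j$.

The group $K^+$ contains the Eichler transformations attached to the pairs $(f_{\pm2},sw_j)$ with $s\in\p$. It also contains the maps $f_{\pm2}\mapsto x^{\pm1}f_{\pm2}$ with $x\in1+\p$. In $\PGL_2$ these become
\[
 \mat1\p01,\qquad\mat10{\p^{a-2j+1}}1,\qquad\mat{1+\p}001.
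\]
Conjugate by $\diag(p^{-1},1)$ and decompose under $\diag(\OF^\times,1)$. The space of vectors in $\tau$ fixed by these three groups becomes $\bigoplus_\eta(\tau\otimes\eta)^{K_1(\p^{a-2j+2})}$. Here $K_1(\cdot)$ is the usual congruence subgroup of $\GL_2$, and $\eta$ runs over extensions to $F^\times$ of the $p-1$ characters of $\OF^\times/(1+\p)$. Each $\tau\otimes\eta$ has conductor exponent $a$. By \cite{Ca2}, the dimension is $(p-1)\max(0,3-2j)$.

Since $K^+$ is normal in $K_a$, the same bound holds on each of the at most $p^{25}$ orbits of $K^+$ inside the $j$-th orbit of $K_a$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proposition}\label{p:peak}
We have $\sup_{g\in G}|W(g)|\gg_pp^{a/12}$, uniformly in $\chi$ and $\nu$.
\end{proposition}
\begin{proof}
Write $t=t_1$, $R=R_1$ and $W(g)=\cW(gv)$. The normalized Jacquet module along $R$ has the constituents $\nu^{\pm1}\otimes\tau$ and $\chi^{\pm1}\otimes(\nu\times\nu^{-1})$. So the part of $\pi_R$ fixed by $\OF^\times\subset\GL_1$ is a direct sum of two copies of $\tau$, on which $t$ acts by the distinct scalars $\beta_\pm=p^{-3/2}\nu(p)^{\pm1}$. For an $\OF^\times$-fixed vector $v'\in\pi$, let $v'_\pm\in\tau$ be the components of its image.

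If a vector $v''$ has zero image in $\pi_R$, then $\cW(t^kv'')=0$ for large $k$. Hence there are linear forms $\cW_\pm$ on $\tau$ such that
\[
 \cW(t^kv')=\cW_+(v'_+)\beta_+^k+\cW_-(v'_-)\beta_-^k\qquad\text{for all large }k.
\]
They are Whittaker functionals, since $U\cap\SO_3$ commutes with $t$. The vectors $v_\pm$ are fixed by $K_a\cap\SO_3$, so they are multiples of the newvector of $\tau$. Taking $v'=gv$, we find for each $g\in\SO_3$ that
\begin{equation}\label{e:fact}
 W(gt^k)=W_\tau(g)\,W(t^k)\qquad\text{for all large }k.
\end{equation}

Next we make ``large'' independent of $m$. Let $e$ be the projection onto $\pi^{K^+}$, and let $T=e\pi(t)e$. By \cite[Sect.~4.1]{Ca}, $T^kv$ is the average of $rt^kv$ over $r\in R\cap K^+$. Moreover, the subspace on which $T$ is invertible injects into $\pi_R$, with $T$ corresponding to $t$. By Lemma \ref{l:dim} this subspace contains $T^Dv$. Hence
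\[
 (T-\beta_+)(T-\beta_-)T^Dv=0.
\]
Let $g$ be $1$ or $g_y$. The group $R\cap K^+$ lies in $x_{\epsilon_1-\epsilon_2}(\OF)x_{\epsilon_1}(\OF)x_{\epsilon_1+\epsilon_2}(\p^{-2m})$. After conjugation by $g$, its first coordinate is still integral. So $\psi_U$ is trivial on $g(R\cap K^+)g^{-1}$, and $W(gt^k)=\cW(gT^kv)$.

It follows that for $g=g_y$ both sides of \eqref{e:fact} satisfy the recurrence with roots $\beta_\pm$ from $k=D$ onwards. Since $\beta_\pm\ne0$, the identity holds for all $k\ge D$.

Finally, \eqref{e:gen} with $x_2=0$ gives $W(t^k)=p^{-3k/2}h_k$, where $h_k=\sum_{i=0}^k\nu(p)^{k-2i}$. As $h_k^2-h_{k-1}h_{k+1}=1$, one of $|h_D|,|h_{D+1}|,|h_{D+2}|$ is at least $2^{-1/2}$. Now apply Lemma \ref{l:airy}.
\end{proof}

\section{Global period formulas and sup-norms}\label{s:global}
\subsection{Global notation}
Now $G=\SO_{2n+1}$ over $\Q$, and $G(\Q)\bs G(\A)$ carries the Tamagawa measure, of volume $2$. We define $\psi_U$ using the standard character of $\Q\bs\A$, and put
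\[
 W_\phi(g)=\int_{U(\Q)\bs U(\A)}\phi(ug)\psi_U^{-1}(u)\,du.
\]
For $N=\prod p^{a_p}$ let $K(N)=\prod_pK_{a_p}$. Let $\pi$ be a globally generic cuspidal representation of conductor $N$. A \emph{newform} in $\pi$ is a pure tensor $\phi=\otimes\phi_v$ such that $\phi_\infty$ is $K_\infty$-finite and every $\phi_p$ is a newvector. At the real place $J_0$ is defined as in \cite[Sect.~2.5]{LM}.

\subsection{The Petersson norm of a newform}
We say that $\pi$ \emph{satisfies the Lapid--Mao formula} if there is a constant $c_\pi$ with $2^{-n-3}\le c_\pi\le8$ such that
\begin{equation}\label{e:LM}
 \frac{|W_\phi(1)|^2}{\langle\phi,\phi\rangle}=c_\pi\frac{\prod_{i=1}^n\zeta^S(2i)}{L^S(1,\pi,\Ad)}\prod_{v\in S}J_0(\phi_v)
\end{equation}
for all pure tensors $\phi\in\pi$ and all sufficiently large finite sets $S$. The conjecture of \cite{LM} asserts this with $c_\pi=2^{-k}$, where $k$ is the number of cuspidal summands of the transfer $\Pi$ of $\pi$ to $\GL_{2n}$.

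\begin{proposition}\label{p:LM}
If $n=2$ and $\pi_\infty$ is tempered, then $\pi$ satisfies the Lapid--Mao formula.
\end{proposition}
\begin{proof}
If $\pi$ is tempered, and in particular if $\pi_\infty$ is a discrete series, this is \cite[Theorem 6.3 and Corollary 8.1]{FM}, with the conjectured constant.

In general we regard $\pi$ as a representation of $\GSp_4(\A)$ and restrict it to $G'=\Sp_4$, following \cite[Sect.~3]{LM}. By \cite[Theorem 1.1]{LMM}, the analogue of \eqref{e:LM} holds for each $\psi_U$-generic cuspidal representation of $G'(\A)$ that is tempered at infinity and orthogonal to the cusp forms with zero Whittaker function. With the probability measure on $G'(\Q)\bs G'(\A)$ the constant is $2^{1-k'}$, where $k'\le5$ counts the cuspidal summands of the transfer to $\GL_5$. The orthogonality condition is automatic by multiplicity one \cite[Theorem 1.5.2]{Ar}.

The restriction of $\pi_v$ to $G'(\Q_v)$ is a finite orthogonal sum of irreducible representations. Exactly one of them, $\sigma_v$, is $\psi_U$-generic, and for almost all $v$ it contains the spherical vector. The functional $W_\phi(1)$ and the forms $J_0(\cdot,\cdot)$ factor through the projections to the $\sigma_v$. After multiplying \eqref{e:LM} by $\langle\phi,\phi\rangle$, we may therefore assume that $\phi\in\sigma=\otimes\sigma_v$. Restriction of functions realizes $\sigma$ as a generic cuspidal representation of $G'(\A)$, with the same adjoint $L$-function.

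Fourier inversion on $\A^\times/\Q^\times\A^{\times2}$ gives
\[
 \int_{G'(\Q)\bs G'(\A)}|\phi|^2=\frac12\sum_{\omega^2=1}\langle\omega\phi,\phi\rangle,
\]
where the Hecke character $\omega$ is composed with the similitude factor. By multiplicity one for generic representations of $\GSp_4$ \cite{JS}, only the group $X$ of those $\omega$ with $\pi\otimes\omega\simeq\pi$ contributes. For $\omega\in X$, multiplication by $\omega$ preserves $\sigma$. It acts on $\sigma$ by a scalar, which is $1$ because $W_\phi(1)$ is unchanged. So the sum equals $|X|\langle\phi,\phi\rangle$, and \eqref{e:LM} holds with $c_\pi=2^{-k'}|X|$.

It remains to see that $|X|\le16$. A cuspidal representation of $\GL_2$ has at most $4$ self-twists. If $\Pi$ is not cuspidal, then $X$ permutes its two summands, so $|X|\le8$. If $\Pi$ is cuspidal and $X\ne1$, apply the same argument after base change to the quadratic field of a non-trivial element of $X$ \cite{AC}. This gives $|X|\le16$.
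\end{proof}

Define $\cL(\pi)$ by \eqref{e:L}, for any $n$.

\begin{theorem}\label{t:norm}
Suppose that $\pi$ satisfies the Lapid--Mao formula, and let $\phi\in\pi$ be a newform of level $N$. Then, for all $g\in G(\R)$,
\[
 \frac{|W_\phi(g)|^2}{\langle\phi,\phi\rangle}=c_\pi\,\frac{N^{d}}{\cL(\pi)}\prod_{i=1}^n\zeta(2i)\prod_{p\mid N}(1+p^{-n})\;J_0(g\phi_\infty).
\]
\end{theorem}
\begin{proof}
Apply \eqref{e:LM} to $g\phi$ and insert Theorem \ref{t:J0} at each finite place of $S$.
\end{proof}

If $n=2$, or if $\pi$ is tempered, then
\begin{equation}\label{e:Li}
 0<\cL(\pi)\ll_{\pi_\infty,\eps}N^\eps.
\end{equation}
Positivity follows from Theorem \ref{t:norm}. Each factor of \eqref{e:L} at a prime $p\mid N$ is $\asymp1$, because $|\alpha_{k,p}|\le p^\theta$. Together these factors contribute $N^{o(1)}$. For tempered $\pi$, the bound for $L^S(1,\pi,\Ad)=L^S(1,\Pi,\mathrm{Sym}^2)$ is the convexity bound. For $n=2$ it is the consequence of Li's theorem \cite{Li} used in \cite[Sect.~4.3]{PSS}, which does not depend on the type of ramification.

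\subsection{Values on compact sets}
Fix $(\pi_\infty,\phi_\infty)$. Implied constants in this subsection may depend on this pair, on $n$ and on the compact sets involved, but not on $N$. Put $U_n=U\cap\GL_n$.

\begin{lemma}\label{l:approx}
Let $\phi$ be a $K(N)$-invariant vector with archimedean component $\phi_\infty$ in a cuspidal representation, not necessarily generic. For $g$ in a compact set $\Omega\subset G(\R)$ and any $A>0$,
\[
 \phi(g)=\sum_{\gamma\in U_n(\Q)\bs\GL_n(\Q)}W_\phi(\gamma g)+O_A\big(N^{-A}\langle\phi,\phi\rangle^{1/2}\big).
\]
\end{lemma}
\begin{proof}
Let $\phi_Y(g)=\int_{Y(\Q)\bs Y(\A)}\phi(yg)\,dy$. The group $\GL_nR_n/Y$ is the mirabolic subgroup of $\GL_{n+1}$. The preimage of the unipotent radical of type $(r,n+1-r)$ contains $R_r$, so $\phi_Y$ is cuspidal along this mirabolic group. The expansion of Piatetski-Shapiro and Shalika \cite{Sha} now identifies $\phi_Y(g)$ with the sum in the statement.

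By a theorem of Harish-Chandra, $\pi_\infty(f)\phi_\infty=\phi_\infty$ for some $f\in C_c^\infty(G(\R))$. So for each $\mathcal D$ in the enveloping algebra,
\[
 \sup_\Omega|\mathcal D\phi|^2\ll_{\mathcal D}\int_{\Omega'}|\phi|^2,
\]
where the compact set $\Omega'$ does not depend on $\mathcal D$. The elements of $G(\Q)\cap K(N)$ have entries in $N^{-1}\Z$. So the fibres of $\Omega'\times K(N)\to G(\Q)\bs G(\A)$ have at most $N^{O(1)}$ elements. Also $\mathrm{vol}\,K(N)\gg N^{-O(1)}$. Therefore
\[
 \sup_\Omega|\mathcal D\phi|\ll_{\mathcal D}N^C\langle\phi,\phi\rangle^{1/2},
\]
with $C$ depending only on $n$.

For $g\in G(\R)$, the function $y\mapsto\phi(yg)$ on $Y(\R)=\R^d$ is periodic under $N^{-1}\Z^d$, with mean $\phi_Y(g)$. Integrating by parts $j$ times shows that its Fourier coefficient at $Nk$, $k\ne0$, is $O_j((N\|k\|)^{-j}N^C\langle\phi,\phi\rangle^{1/2})$. Take $j$ large and sum over $k$.
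\end{proof}

\begin{theorem}\label{t:main}
Let $\Omega\subset G(\R)$ be compact with non-empty interior.
\begin{enumerate}
\item Let $\phi$ be a newform of level $N$ with archimedean component $\phi_\infty$ in a globally generic $\pi$. If $n=2$, assume that $\pi_\infty$ is tempered or that $\pi$ satisfies the Lapid--Mao formula. If $n\ge3$, assume that $\pi$ is tempered and satisfies the Lapid--Mao formula. Then
\[
 \sup_{g\in\Omega}\frac{|\phi(g)|}{\langle\phi,\phi\rangle^{1/2}}\asymp\Big(\frac{N^d}{\cL(\pi)}\Big)^{1/2}\gg_\eps N^{n(n-1)/4-\eps}.
\]
If $J_0(\phi_\infty)\ne0$, the same holds for the supremum over $U(\Q)\bs U(\A)$.
\item If $\phi$ is as in Lemma \ref{l:approx} and its representation is not globally generic, then both suprema are $O_A(N^{-A})$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $U(\A)=U(\Q)\,\mathcal F\,U(\hat\Z)$ for a fixed compact set $\mathcal F\subset U(\R)$. So the supremum over $U(\Q)\bs U(\A)$ equals the supremum over $\mathcal F$. Part (2) now follows from Lemma \ref{l:approx}, since $W_\phi=0$.

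For (1), fix a Whittaker function $W_\infty$ of $\phi_\infty$ with $|W_\infty(g)|^2=J_0(g\phi_\infty)$. Scale $\phi$ so that $W_\phi=W_\infty\prod_pW_p$ with $W_p(1)=1$. Proposition \ref{p:LM}, Theorem \ref{t:norm} and \eqref{e:Li} give
\begin{equation}\label{e:size}
 \langle\phi,\phi\rangle\asymp\cL(\pi)N^{-d}\ll1.
\end{equation}
We must show that $\sup_\Omega|\phi|\asymp1$.

\emph{Upper bound.} By \eqref{e:size} it suffices to bound the sum in Lemma \ref{l:approx}. On the torus $|x_i|=p^{-1}$ the right side of \eqref{e:gen} is bounded in terms of $n$. Schur orthogonality gives $W_p(p^\lambda)\ll p^{|\lambda|}$. Since $W_p(1)=1$, we get $|W_p(p^\lambda)|\le p^{C|\lambda|}$ for all partitions $\lambda$, with $C$ depending only on $n$.

Every coset in the sum has a representative in $\diag(m_1,\dots,m_n)\GL_n(\Z)$ with $m_i\in\Q_{>0}$. The product $\prod_pW_p(\gamma)$ vanishes unless all $m_i$ are integers, and it is then at most $|\det\gamma|^C$ in absolute value.

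For such an integral $\gamma$, take the real Iwasawa decomposition $\gamma=u\,\diag(b_1,\dots,b_n)k$, and put
\[
 y=\max(1,\,b_1/b_2,\dots,b_{n-1}/b_n,\,b_n).
\]
Then $b_i\le y^n$ and $|\det\gamma|\le y^{n^2}$. After left multiplication by $U_n(\Z)$, the entries of $\gamma$ are $O(y^n)$. So the number of cosets with $y\le X$ is at most polynomial in $X$.

All derivatives of $W_\infty$ are bounded, because $W_\infty$ is the Whittaker function of a cusp form. Differentiating repeatedly along a simple root subgroup gives $W_\infty(\gamma g)\ll_Ay^{-A}$ for $g\in\Omega$. Hence the sum is $O(1)$. This argument applies to every compact set $\Omega$.

\emph{Lower bound.} We have
\begin{equation}\label{e:period}
 \int_{U(\Z)\bs U(\R)}\phi(ug)\psi_U^{-1}(u)\,du=W_\infty(g),\qquad g\in G(\R).
\end{equation}
If $J_0(\phi_\infty)\ne0$, taking $g=1$ gives the lower bound on $U(\Q)\bs U(\A)$.

Suppose that $\sup_\Omega|\phi_j|\to0$ for a sequence of newforms $\phi_j$, scaled as above. By the upper bound, the $\phi_j$ are uniformly bounded on each compact subset of $G(\R)$. So are their derivatives, since $\phi_j$ is fixed by the function $f$ from the proof of Lemma \ref{l:approx}. A subsequence therefore converges locally uniformly, with all derivatives, to a function $\Phi$ on $G(\R)$.

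The function $\Phi$ is $K_\infty$-finite and has an infinitesimal character, so it is real analytic. It vanishes on $\Omega$, hence on one of the two components of $G(\R)$. It is also left invariant under $\diag(-1,1,\dots,1)\in\GL_n(\Z)$, which interchanges the components. So $\Phi=0$. But \eqref{e:period} passes to the limit and $W_\infty\ne0$, a contradiction.
\end{proof}

\subsection{A larger exponent for the global sup-norm}
\begin{theorem}\label{t:712}
Let $n=2$ and $p\equiv1\pmod4$. Let $\pi$ be a globally generic cuspidal representation that is tempered at infinity and unramified at the finite places other than $p$. Suppose that $\pi_p$ is as in \eqref{e:pi}, so that $N=p^{2m}$. Then a newform $\phi\in\pi$ satisfies
\[
 \|\phi\|_\infty\gg_{p,\pi_\infty,\phi_\infty,\eps}N^{7/12-\eps}\langle\phi,\phi\rangle^{1/2}.
\]
Such $\pi$ exist for every positive multiple $m$ of $3$, with $\pi_\infty$ independent of $m$.
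\end{theorem}
\begin{proof}
Choose $g_\infty\in G(\R)$ with $J_0(g_\infty\phi_\infty)\ne0$. For every $g_p\in G(\Q_p)$,
\[
 \|\phi\|_\infty\ge|W_\phi(g_\infty g_p)|=|W_\phi(g_\infty)|\,|W_p(g_p)|.
\]
The first factor is $\gg N^{1/2-\eps}\langle\phi,\phi\rangle^{1/2}$ by Proposition \ref{p:LM}, Theorem \ref{t:norm} and \eqref{e:Li}. The second is $\gg_pN^{1/12}$ for a suitable $g_p$, by Proposition \ref{p:peak}.

For existence, let $\xi$ be a primitive Dirichlet character modulo $p^m$. Then $\xi^2$ is even and primitive. Take an elliptic newform of weight $14$, level $p^m$ and character $\xi^2$, and twist it by $\bar\xi$. The twist has trivial character, and its component at $p$ is $\chi\times\chi^{-1}$ with $\chi$ unitary of conductor exponent $m$.

Let $\pi$ be the generic theta lift of the pair formed by this twist and Ramanujan's form $\Delta$ \cite{Ro}. It is cuspidal and unramified away from $p$, and $\pi_\infty$ is a fixed discrete series. The component of $\Delta$ at $p$ is $\nu\times\nu^{-1}$, with $\nu$ unitary by Deligne's bound. We have $\nu^2\ne1$, because the $p$-th coefficient of $\Delta$ is an integer and $2p^{11/2}$ is not. So $\pi_p$ has the form \eqref{e:pi}.
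\end{proof}

\end{document}
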